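\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\makeatletter
\renewcommand\paragraph{\@startsection{paragraph}{4}{\z@}{.5\linespacing}{-.5em}{\normalfont\bfseries}}
\makeatother

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lc}{\lambda_{\mathrm c}}
\newcommand{\Rnd}{\mathsf{Rounds}}
\newcommand{\Ent}{\mathsf H}
\newcommand{\osc}{\operatorname{osc}}
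\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}

\title[The round complexity of hard-core sampling]{The Round Complexity of Distributed Sampling\\ at and beyond the Uniqueness Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How far must information travel before a network can sample one of its own
independent sets? In the LOCAL model, the hard-core distribution on $n$-vertex
graphs of maximum degree $d\ge3$ can be sampled in polylogarithmically many rounds
below the uniqueness threshold $\lc(d)$, and needs $\Omega(n^{1/11})$ rounds above
it. The complexity at the threshold, and its true order above the threshold, have
remained open.

We show that the complexity is $\widetilde\Theta(n^{1/4})$ at the threshold and
$\Theta(n/\log n)$ at every fixed fugacity above it. In particular, sampling a
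uniform independent set takes $\Theta(n/\log n)$ rounds for every $d\ge6$. We also
determine the crossover. At fugacity $(1+\delta)\lc(d)$, where $|\delta|$ is small
and may depend on $n$, the complexity equals
\[
 |\delta|^{-1/2}\ \ (\delta\le-n^{-1/2}),\qquad
 n^{1/4}\ \ (|\delta|\le n^{-1/2}),\qquad
 n\delta^{3/2}\ \ (\delta\ge n^{-1/2}),
\]
up to polylogarithmic factors.

The near-critical algorithms rest on a finite-size form of strong spatial mixing:
at criticality, correlations inside a ball of $N$ vertices decay exponentially on
the length scale $N^{1/4}$. The lower bounds hold even if every node knows the
graph. They use a ring of random layers and require only its first moment.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

How many rounds of communication does a network need in order to sample from a
distribution defined by local constraints? The hard-core model is the standard test
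case for this question. On a graph $G=(V,E)$ with $n$ vertices, and for a fugacity
$\lambda>0$, it gives the independent set $I$ probability
\[
 \mu_G(I)=\lambda^{|I|}/Z_G,\qquad Z_G=\sum_{I\text{ independent}}\lambda^{|I|}.
\]
Finding an independent set needs no communication, since the empty set is one. The
entire cost of sampling therefore comes from correlations. For maximum degree
$d\ge3$, their range changes at
\[
 \lc(d)=\frac{(d-1)^{d-1}}{(d-2)^d},
\]
the uniqueness threshold of the infinite $d$-regular tree.

For sequential algorithms, all three regimes have been classified. Sampling takes
polynomial time below the threshold~\cite{Wei06} and at the
threshold~\cite{CCYZ25}, and is intractable above it unless
$\mathsf{NP}=\mathsf{RP}$~\cite{Sly10,SS14}.

The distributed theory is less complete. For $\lambda<\lc(d)$, Feng and
Yin~\cite{FY18} gave an $O(\log^3n)$-round sampler. For $\lambda>\lc(d)$, Feng, Sun,
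and Yin~\cite{FSY20} built graphs of diameter $\Omega(n^{1/11})$ on which sampling
takes time proportional to the diameter. These two results establish a phase
transition for distributed sampling; see~\cite[Section~1.2]{Sob25} for a recent
account. Neither applies at $\lc(d)$, and above it they leave a gap between
$n^{1/11}$ and the trivial bound $n$.

The critical point is difficult from both sides. On trees, the influence of a
boundary at distance $r$ decays only like $r^{-1/2}$~\cite{SYZ19}. Sampling from
local marginals needs error below $1/n$, which this rate does not provide at any
radius smaller than $n$. The known lower bound, in turn, transmits a phase from one
gadget to the next, and at criticality the tree has only one phase.

We resolve both cases, the first up to polylogarithmic factors and the second up to
a constant factor.

\subsection{Main results}

In the LOCAL model the nodes of $G$ have distinct identifiers and private
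randomness, and they know $n$, $d$, and $\lambda$. In each synchronous round they
exchange messages with their neighbors. Message length and local computation are
unrestricted. Graphs are simple and need not be connected.

\begin{problem}[Distributed hard-core sampling]\label{prob:main}
Each node of $G$ outputs one bit. The joint law of these bits must be within total
variation distance $1/10$ of $\mu_G$. Let $\Rnd_d(n,\lambda)$ be the least number of
rounds in which this can be done on all $n$-vertex graphs of maximum degree at most
$d$.
\end{problem}

Our algorithms achieve the smaller error $1/n$. Logarithms are natural, and
$\widetilde\Theta$ hides powers of $\log n$.

\paragraph{Sampling at and near criticality.}
Write $\lambda=(1+\delta)\lc(d)$ and define
\[
 R(n,\delta)=
 \begin{cases}
 |\delta|^{-1/2},&\delta\le-n^{-1/2},\\
 n^{1/4},&|\delta|\le n^{-1/2},\\
 n\delta^{3/2},&\delta\ge n^{-1/2}.
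 \end{cases}
\]

\begin{theorem}[Near-critical round complexity]\label{thm:near}
For every $d\ge3$ there are $c,C,\delta_0,n_0>0$ such that, for all $n\ge n_0$ and
$|\delta|\le\delta_0$,
\[
 \frac{c\,R(n,\delta)}{\log n}\le\Rnd_d\bigl(n,(1+\delta)\lc(d)\bigr)
 \le C\,R(n,\delta)\log^3n.
\]
For $\delta\le n^{-1/2}$ the lower bound improves to $c\,R(n,\delta)$. In particular,
\[
 c\,n^{1/4}\le\Rnd_d(n,\lc(d))\le C\,n^{1/4}\log^3n.
\]
\end{theorem}

Critical sampling is thus neither local nor global. To our knowledge, no sublinear
upper bound and no polynomial lower bound were known for it. Below the threshold,
the decay rate on trees would give $|\delta|^{-1}$ rounds up to logarithms, and the
theorem replaces this by its square root. Letting $\delta$ vary with $n$ produces
the complexity $\widetilde\Theta(n^a)$ for every $0<a<1$.

\paragraph{Sampling in the non-uniqueness regime.}
At a fixed supercritical fugacity no logarithmic gap remains.

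\begin{theorem}[Supercritical round complexity]\label{thm:fixed}
For every fixed $d\ge3$ and $\lambda>\lc(d)$,
\[
 \Rnd_d(n,\lambda)=\Theta(n/\log n).
\]
The upper bound holds for every fixed $\lambda>0$, with no restriction on degrees.
\end{theorem}

Since $\lc(d)<1$ for $d\ge6$, this covers uniform independent sets at all those
degrees.

\begin{remark}[Stronger models]\label{rem:models}
The lower bounds in both theorems remain valid if every node knows the whole graph.
When the graph is not known in advance, they also hold for every
\emph{non-signaling} algorithm, meaning one whose output law on any vertex set is
determined by the radius-$r$ neighborhood of that set, where $r$ is the number of
rounds. This includes algorithms with shared randomness or shared entanglement.
\end{remark}

\paragraph{Finite-size spatial mixing.}
For $v\in U\subseteq V$, let $p_U(v)$ be the probability that $v$ is occupied under
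$\mu_{G[U]}$. Conditioning the hard-core model amounts to deleting vertices, so
these numbers include all conditional marginals of free vertices. Let $B(v,r)$ be the
ball of radius $r$ in $G$, and put $\delta_-=\max\{-\delta,0\}$.

\begin{theorem}[Spatial mixing in a ball of given volume]\label{thm:ssm}
For every $d\ge3$ there are $c_0\in(0,1)$ and $c,C>0$ for which the following holds.
Let $G$ have maximum degree at most $d$, let $r\ge1$ be an integer, and suppose that
$|B(v,r)|\le N$ and $-1<\delta\le c_0/\sqrt N$. If $U,U'\ni v$ agree on $B(v,r)$,
then
\[
 |p_U(v)-p_{U'}(v)|\le CN\exp\bigl\{-cr\bigl(N^{-1/4}+\sqrt{\delta_-}\bigr)\bigr\}.
\]
\end{theorem}

The exponent $1/4$ is optimal, because a smaller one would contradict the lower
bound in Theorem~\ref{thm:near}.

\subsection{Related work}

\paragraph{Distributed sampling.}
Parallel Markov chains give logarithmic-round samplers under strong mixing
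conditions~\cite{FSY20,FG18,FHY21}. Feng and Yin~\cite{FY18} reduce sampling to the
local estimation of marginals, using the simulation of Ghaffari, Kuhn, and
Maus~\cite{GKM17}. The first stage of our sampler is their reduction, applied only
to vertices with small balls. The lower bound of~\cite{FSY20} places Sly's gadgets
on a cycle. We keep the cyclic geometry but join consecutive layers by full
matchings, which lets us use layers of logarithmic size.

\paragraph{Correlations at criticality.}
The $\ell_2$ contraction of the tree recursion that we use comes
from~\cite{LLY13,SSSY17}, and its form above the threshold appears
in~\cite[Lemma~5.6]{JLY26}. Bencs et al.~\cite{BGJ26} introduced self-intersections
of non-backtracking walks as a way to bound total influence in the critical Ising
model. Dozier~\cite{Doz26} independently proved the sharp self-intersection bound
for fixed degree. Sharp $O(\sqrt n)$ spectral independence is known at criticality
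for the ferromagnetic Ising model~\cite{Pei26} and the hard-core model~\cite{JLY26}.
Those results bound the total amount of influence, whereas Theorem~\ref{thm:ssm}
bounds the distance over which it acts.

\paragraph{Moments of random bipartite graphs.}
The first moment of the hard-core model on random regular bipartite graphs was
analyzed in~\cite{DFJ02,MWW09}, and its tensorization in~\cite{GSV15}. Symmetric
double covers serve as gadgets in~\cite{SS14,CCYZ25}. Ju, Liu, and Yin~\cite{JLY26}
computed the quartic expansion of the rate function of one such gadget, which we
quote as Fact~\ref{fact:quartic}. Weighting a random graph by its partition function
is the planting device of~\cite{AC08}.

\paragraph{Finite-size scaling.}
Our exponents agree with predictions of mean-field theory. A critical cylinder of
cross-section $w$ is expected to have correlation length
$w^{1/3}$~\cite{Bre82,BZ85}, and the surface tension is expected to vanish with
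exponent $3/2$~\cite{CH58}. Our lower bounds prove the required one-sided versions
of these predictions for a random ring. Our upper bounds show that no graph is
substantially worse.

\section{Proof outline}\label{sec:outline}

This section states the estimates that we need and derives
Theorems~\ref{thm:near} and~\ref{thm:fixed} from them. Throughout, $D=d-1$,
$\lc=\lc(d)$, and $t=\log(\lambda/\lc)$. The letters $c,C$ denote positive constants
that may change from line to line. They depend only on $d$, and also on $\lambda$ in
statements about a fixed fugacity.

\subsection{Sampling from finite-size correlation decay}

The influence of a distant boundary is controlled by self-avoiding walks. At
criticality, each walk has essentially the weight it would have under a
non-backtracking random walk. Among $N$ vertices such a walk meets itself after
about $\sqrt N$ steps. By the Carne--Varopoulos bound, it travels only about
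$N^{1/4}$ in that time, up to a logarithmic factor. This is the mechanism behind
Theorem~\ref{thm:ssm}.

Above the threshold, that theorem applies only to small balls. Large balls help in a
different way, because few disjoint ones fit into the graph. Call $v$
\emph{$r$-stable} if
\[
 |p_U(v)-p_{U\cap B(v,r)}(v)|\le n^{-3}\qquad\text{for every }U\ni v.
\]

\begin{lemma}[Two-stage sampler]\label{lem:sampler}
Let $r\ge1$ and $N\ge1$ be known to all nodes. If every vertex with $|B(v,r)|\le N$
is $r$-stable, then $\mu_G$ can be sampled within total variation distance $1/n$ in
$O(r\log^2n+nr/N)$ rounds.
\end{lemma}

Far from criticality we replace Theorem~\ref{thm:ssm} by an elementary bound.

\begin{lemma}[Decay in narrow balls]\label{lem:narrow}
Let $G$ and $\lambda>0$ be arbitrary. If $|B(v,r)|\le N$ and $U,U'\ni v$ agree on
$B(v,r)$, then
\[
 |p_U(v)-p_{U'}(v)|\le\exp\bigl\{-\tfrac r2(1+\lambda)^{-4N/r}\bigr\}.
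\]
\end{lemma}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:near} and~\ref{thm:fixed}]
Take $\delta_0\le c_0$, and let $K$ be a large constant. If $\delta\le c_0/\sqrt n$,
set
\[
 N=n,\qquad r=\bigl\lceil K\log n/(n^{-1/4}+\sqrt{\delta_-})\bigr\rceil.
\]
Otherwise set $N=(c_0/\delta)^2\in[1,n]$ and $r=\lceil KN^{1/4}\log n\rceil$. In both
cases Theorem~\ref{thm:ssm} verifies the hypothesis of Lemma~\ref{lem:sampler}. The
first case takes $O(R\log^3n)$ rounds. The second takes
$O(\delta^{-1/2}\log^3n+n\delta^{3/2}\log n)$ rounds, which is also $O(R\log^3n)$.

For fixed $\lambda$, set $r=\lceil\sqrt n\rceil$ and
$N=r\log n/(16\log(1+\lambda))$. The bound in Lemma~\ref{lem:narrow} is then at most
$\exp(-n^{1/4}/2)$, which is below $n^{-3}$ for large $n$. Lemma~\ref{lem:sampler}
gives $O(\sqrt n\log^2n+n/\log n)$ rounds.
\end{proof}

\subsection{Long-range order from a first moment}

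All the lower bounds use one random graph, with different proportions.

\begin{construction}[The ring]\label{con:ring}
Let $m\ge4$ and $w\ge2$ be even. Arrange the labels $\Z_m\times[w]$ in $m$ layers of
size $w$. Put $d-2$ uniform perfect matchings inside each layer, and one uniform
perfect matching between each two consecutive layers, all independently. The graph
$G$ has two vertices $x^+,x^-$ for each label $x$. Every matched pair $xy$ gives the
edges $x^+y^-$ and $x^-y^+$, and parallel edges are merged.
\end{construction}

The graph has $2mw$ vertices and maximum degree at most $d$. For every outcome of
the matchings, exchanging the signs $+$ and $-$ is an automorphism. The
\emph{imbalance} $u_i$ of a configuration is the number of occupied $+$ vertices in
layer $i$, minus the number of occupied $-$ vertices there, divided by $w$. For a set
$\mathcal E$ of configurations, define its \emph{annealed probability} by
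\[
 \Pp_m(\mathcal E)=\frac{\E[Z_G\,\mu_G(\mathcal E)]}{\E Z_G}.
\]
This is a weighted average of $\mu_G(\mathcal E)$ over graphs, so some graph does at
least as well as the average. The automorphism prevents that graph from favoring
either sign. For these two reasons we never need concentration of $Z_G$.

\begin{lemma}[From annealed order to rounds]\label{lem:average}
If $2mw\le n$ and $\Pp_m(u_0u_{m/2}\le0)\le1/10$, then $\Rnd_d(n,\lambda)\ge m/4$.
\end{lemma}

\begin{proof}
Choose an outcome $G$ with $\mu_G(u_0u_{m/2}\le0)\le1/10$, and add isolated vertices
until it has $n$ vertices. By the automorphism,
\begin{equation}\label{eq:twosigns}
 \mu_G(u_0>0,\,u_{m/2}>0)=\mu_G(u_0<0,\,u_{m/2}<0)\ge9/20.
\end{equation}
Layers $0$ and $m/2$ are at distance at least $m/2$. After fewer than $m/4$ rounds,
their outputs depend on disjoint sets of random bits and are independent. Let $p$ and
$q$ be the probabilities that their output imbalances are positive. The two events
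in~\eqref{eq:twosigns} have output probabilities at most $pq$ and $(1-p)(1-q)$. One
of these is at most $1/4$, so the total variation error is at least $1/5$.
\end{proof}

The following heuristic explains our choice of $m$ and $w$. Under $\Pp_m$, the
imbalances resemble a closed random walk with weight
\[
 \exp\Bigl\{-w\sum_i\bigl[c_1(u_{i+1}-u_i)^2-c_2tu_i^2+c_3u_i^4\bigr]\Bigr\}.
\]
At $t=0$ their common level is of order $(wm)^{-1/4}$, and they vary around the ring
by $(m/w)^{1/2}$. The sign is therefore constant when $w\gg m^3$. For $t>0$, a change
of sign occupies about $t^{-1/2}$ layers and costs a factor $\exp(-cwt^{3/2})$. The
next three propositions are the rigorous statements.

\begin{proposition}[The critical window]\label{prop:window}
There are positive integers $x_0,L_1$ such that, if $L\ge L_1$ is even, $w=x_0L^3$,
and $|t|\le x_0^{-1/2}L^{-2}$, then $\Pp_L(u_0u_{L/2}\le0)\le1/10$.
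\end{proposition}

\begin{proposition}[Slightly above criticality]\label{prop:above}
There are $t_1,x_1>0$ such that the following holds for $0<t\le t_1$. Let $L$ be the
largest even integer at most $t^{-1/2}$, and let $w=xL^3$ for an integer $x\ge x_1$.
Then $\Pp_m(u_0u_{m/2}\le0)\le mw^Ce^{-cx}$ for every even $m\ge L$.
\end{proposition}

\begin{proposition}[Fixed supercritical fugacity]\label{prop:fixed}
For fixed $\lambda>\lc$ and all even $m\ge4$ and $w\ge2$, we have
$\Pp_m(u_0u_{m/2}\le0)\le mw^Ce^{-cw}$.
\end{proposition}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:near} and~\ref{thm:fixed}]
For small $\delta$ we have $|t|\asymp|\delta|$. Apply Proposition~\ref{prop:window}
with the largest even integer
\[
 L\le\min\{(n/2x_0)^{1/4},\ x_0^{-1/4}|t|^{-1/2}\}.
\]
This is at least $L_1$ if $n_0$ is large and $\delta_0$ is small.
Lemma~\ref{lem:average} gives
\begin{equation}\label{eq:shortbound}
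 \Rnd_d(n,\lambda)\ge c\min\{n^{1/4},|\delta|^{-1/2}\},
\end{equation}
which is $cR$ when $\delta\le n^{-1/2}$.

For $\delta>n^{-1/2}$, take $L$ and $w$ as in Proposition~\ref{prop:above}, with
$x=\lceil K\log n\rceil$ and $K$ large. Let $m$ be the largest even integer at most
$n/(2w)$, and note that $n/w\asymp R/\log n$. If $m\ge L$, the proposition and
Lemma~\ref{lem:average} give the claim. If $m<L$, then
$R/\log n=O(L)=O(\delta^{-1/2})$, and~\eqref{eq:shortbound} gives it.

For fixed $\lambda>\lc$, take $w=2\lceil K\log n\rceil$, choose $m$ in the same way,
and use Proposition~\ref{prop:fixed}.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:models}]
The proof of Lemma~\ref{lem:average} concerns a single graph, so knowledge of that
graph does not help. For the second claim we may assume $m\ge8$. Symmetry gives
$\mu_G(u_0>0)\le1/2$. By~\eqref{eq:twosigns}, some feasible configuration $\tau$ on
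layer $0$ therefore satisfies $\mu_G(u_{m/2}>0\mid\tau)\ge9/10$. Form $G^+$ by
isolating every vertex of layer $0$ and every neighbor of a vertex occupied in
$\tau$. On layer $m/2$, the law $\mu_{G^+}$ equals $\mu_G(\cdot\mid\tau)$. Let $G^-$
be the image of $G^+$ under the exchange of signs. The event $u_{m/2}>0$ has
probability at least $9/10$ on $G^+$ and at most $1/10$ on $G^-$. The two graphs
differ only in edges that meet layers $-1,0,1$. A non-signaling algorithm thus needs
more than $m/2-3$ rounds.
\end{proof}

\paragraph{Organization.}
Section~\ref{sec:prelim} collects the general results that we quote.
Section~\ref{sec:upper} proves Theorem~\ref{thm:ssm} and Lemmas~\ref{lem:sampler}
and~\ref{lem:narrow}. Section~\ref{sec:mean} computes the annealed law and proves
Proposition~\ref{prop:fixed}. Section~\ref{sec:near} proves
Propositions~\ref{prop:window} and~\ref{prop:above}.

\section{Preliminaries}\label{sec:prelim}

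We write $X\asymp Y$ if $cY\le X\le CY$, and $\Ent$ for Shannon entropy.

\paragraph{The marginal recursion.}
Let $v_1,\dots,v_k$ be the neighbors of $v$ in $U$, listed in a fixed order of $V$,
and put $U_i=U\setminus\{v,v_1,\dots,v_{i-1}\}$. A telescoping product of partition
functions gives Weitz's recursion~\cite{Wei06},
\begin{equation}\label{eq:weitz}
 \frac{p_U(v)}{1-p_U(v)}=\lambda\prod_{i=1}^k\bigl(1-p_{U_i}(v_i)\bigr).
\end{equation}

\paragraph{Walks and decompositions.}

\begin{fact}[{Dozier~\cite[Theorem~1.1]{Doz26}}]\label{fact:birthday}
For $d\ge3$ and $\varepsilon>0$ there is $C(d,\varepsilon)$ such that, on any
$d$-regular graph with $N$ vertices and from any initial directed edge, a random
non-backtracking walk of length $k>C(d,\varepsilon)\sqrt N$ is self-avoiding with
probability less than $\varepsilon$.
\end{fact}

\begin{fact}[Carne--Varopoulos~\cite{Car85,Var85}]\label{fact:cv}
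If $P$ is simple random walk on a regular graph and $v,v'$ are at distance $r$, then
$P^j(v,v')\le2e^{-r^2/(2j)}$ for all $j\ge1$.
\end{fact}

\begin{fact}[Linial--Saks~\cite{LS93}]\label{fact:ls}
In $O(\log^2n)$ rounds, and with probability at least $1-n^{-2}$, the nodes of any
$n$-vertex graph can partition it into clusters colored with $O(\log n)$ colors, so
that clusters of one color are non-adjacent and any two vertices of a cluster are at
distance $O(\log n)$ in the graph.
\end{fact}

\paragraph{First moments.}
For $p,q\ge0$ with $p+q\le1$, put
\[
 F_t(p,q)=d\,\Ent(p,q,1-p-q)-D\,\Ent(p,1-p)-D\,\Ent(q,1-q)+(p+q)\log\lambda,
\]
and let $F_t^*=\max F_t$. This is the first-moment exponent of a random $d$-regular
bipartite graph.

\begin{fact}[{\cite{DFJ02,MWW09}; see~\cite[Section~2.2]{GGSVY14}}]\label{fact:F}
The only maximizer of $F_0$ is $(1/d,1/d)$. For $t>0$, the maximizers of $F_t$ are
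exactly $(p^+,p^-)$ and $(p^-,p^+)$, for some $p^+>p^-$.
\end{fact}

The last fact is the lattice local limit theorem after an exponential tilt. A proof
of this uniform version is in~\cite[Lemmas~C.1 and~C.2]{JLY26}.

\begin{fact}\label{fact:llt}
Let $P$ be a polynomial in $k$ variables with nonnegative coefficients, whose
constant and linear coefficients are all positive. There are analytic functions $f$
and $g>0$ on the interior of its Newton polytope such that
\[
 [z^\nu]P(z)^M=M^{-k/2}g(\nu/M)\,e^{Mf(\nu/M)}\bigl(1+O(M^{-1/2})\bigr),
\]
uniformly over integer vectors $\nu$ with $\nu/M$ in a compact subset of that
interior.
\end{fact}

\section{Spatial mixing and the sampler}\label{sec:upper}

\subsection{From stable vertices to a sample}

\begin{proof}[Proof of Lemma~\ref{lem:sampler}]
Call $v$ \emph{thin} if $|B(v,r)|\le N$, and \emph{thick} otherwise.

\emph{Thin vertices.}
Consider first a sequential procedure that visits the thin vertices in some order.
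When it reaches $v$, let $U$ be the set of all vertices that are still undecided and
have no occupied neighbor. If $v\notin U$, leave $v$ vacant. Otherwise occupy it with
probability $p_{U\cap B(v,r)}(v)$. The true conditional marginal is $p_U(v)$. For
every order, a step-by-step coupling thus shows that the result is within $n^{-2}$ of
the marginal of $\mu_G$ on the thin vertices.

Each step reads decisions within distance $r+1$. Apply Fact~\ref{fact:ls} to the
power graph $G^{r+1}$, using separate random bits, and treat the colors one after
another. In each cluster of the current color, one node collects the surrounding
information and runs the procedure on the thin vertices of the cluster. Clusters of
one color are more than $r+1$ apart, so this reproduces the sequential procedure in
some order. It takes $O(r\log^2n)$ rounds, and failure of the decomposition adds
$n^{-2}$ to the error.

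\emph{Thick vertices.}
Let $S$ be a connected component of the subgraph induced by the thick vertices, and
let $v,v'\in S$ be at distance $\ell$ in $G$. Then $S$ contains a vertex at every
distance $0,2r+1,2(2r+1),\dots$ from $v$, up to $\ell$. The radius-$r$ balls around
these vertices are disjoint, and each has more than $N$ vertices. Hence
$\ell\le(2r+1)n/N$.

In $O(1+nr/N)$ rounds, one node of $S$ can therefore learn $S$ and the decisions on
its boundary, draw an exact conditional sample on $S$, and distribute it. Given the
thin vertices, different components are independent under $\mu_G$. The total error is
at most $2n^{-2}\le1/n$.
\end{proof}

\subsection{Correlation decay near criticality}

We need a contraction estimate and two bounds on the number of walks. Put
$\kappa=1+\delta$ for $\delta\ge0$ and $\kappa=1+\delta/5$ for $\delta<0$.

\begin{lemma}[One-step contraction]\label{lem:contract}
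For $k\le D$, the function
$\phi(y_1,\dots,y_k)=\operatorname{arsinh}\bigl(\sqrt\lambda/\prod_i\cosh y_i\bigr)$
satisfies $\|\nabla\phi\|_2^2\le\kappa/D$. For $k=d$ it satisfies
$\|\nabla\phi\|_2^2\le d$.
\end{lemma}

\begin{lemma}[Walks that cross a ball]\label{lem:walks}
Suppose $|B(v,r)|\le N$. Let $W_k$ count the self-avoiding walks of length $k$ in
$B(v,r)$ that start at $v$ and end at distance $r$ from $v$. There is
$b=b(d)\in(0,1]$ such that, for all $0<\varepsilon\le1$,
\[
 D^{-k}W_k\le Ce^{-bk/\sqrt N}
 \qquad\text{and}\qquad
 D^{-k}W_k\le\frac{24N}{\varepsilon}\,e^{\varepsilon k-r\sqrt{\varepsilon/6}}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ssm}]
Take $c_0=b/4$. Write each marginal as $\tanh^2y$ with $0\le y\le\sqrt\lambda$. In
these variables the recursion~\eqref{eq:weitz} is the map $\phi$.

Expand the recursions for $U$ and $U'$ together, and stop a branch when it reaches
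distance $r$ from $v$. Until then, both recursions see the same neighbors and delete
the same vertices. Distinct branches are distinct self-avoiding walks in $B(v,r)$.
Every call except the first has at most $D$ children, because its parent has been
deleted. Lemma~\ref{lem:contract} and the mean value theorem give
$(y-y')^2\le(\kappa/D)\sum_i(y_i-y_i')^2$ at each such call. Since $\tanh^2$ is
$1$-Lipschitz, induction yields
\begin{equation}\label{eq:sawbound}
 |p_U(v)-p_{U'}(v)|^2\le C\sum_k(\kappa/D)^kW_k.
\end{equation}

Choose $\varepsilon=b/(4\sqrt N)+\delta_-/5$, and bound $D^{-k}W_k$ by the geometric
mean of the two estimates in Lemma~\ref{lem:walks}. The hypothesis on $\delta$ gives
$\log\kappa\le b/(4\sqrt N)-\delta_-/5$, so
\[
 \log\kappa+\frac\varepsilon2-\frac b{2\sqrt N}\le-\frac\varepsilon2.
\]
The right side of~\eqref{eq:sawbound} is therefore at most
\[
 C\sqrt{N/\varepsilon}\;e^{-r\sqrt{\varepsilon/24}}\sum_ke^{-\varepsilon k/2}
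 \le CN^{5/4}e^{-r\sqrt{\varepsilon/24}}.
\]
Take square roots and use $\sqrt\varepsilon\ge c(N^{-1/4}+\sqrt{\delta_-})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:contract}]
We have $\partial_i\phi=-\tanh\phi\,\tanh y_i$. With $p=\tanh^2\phi$,
$p_i=\tanh^2y_i$, and $s=\sum_ip_i$, this gives $\|\nabla\phi\|_2^2=ps$. The claim for
$k=d$ follows.

For $k\le D$, put $X=\lc\prod_i(1-p_i)$. The AM--GM inequality gives
$X\le\lc(1-s/D)^D$. If $Ds>1$, a second application, to $D$ copies of $D-s$ and one of
$Ds-1$, gives
\[
 X(Ds-1)\le\lc D^{-D}(D-s)^D(Ds-1)\le\lc D^{-D}(D-1)^{D+1}=1.
\]
Thus $X(Ds-1)\le1$ for every $s$, which means $sX/(1+X)\le1/D$. Finally,
\[
 p=\frac X{1+X}\Bigl(1+\frac\delta{1+(1+\delta)X}\Bigr)\le\kappa\,\frac X{1+X},
\]
where we use $X\le\lc\le4$ when $\delta<0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:walks}]
We first make the ball regular. Take two copies of $G[B(v,r)]$ and join the two copies
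of every vertex of degree less than $d$. Repeating this $d$ times gives a $d$-regular
graph $G^*$ with at most $2^dN$ vertices. It contains the ball, and its projection
onto the ball does not increase distances. The endpoints of our walks are therefore
still at distance $r$ from $v$ in $G^*$.

By Fact~\ref{fact:birthday}, there is an integer $k_0\le C\sqrt N$ such that a
non-backtracking walk of length $k_0$ in $G^*$ is self-avoiding with probability at
most $1/e$, whatever its first edge. Splitting a longer walk into blocks and using the
Markov property gives $W_k\le dD^{k-1}e^{-\lfloor k/k_0\rfloor}$. This is the first
bound.

Let $A_k(v,v')$ count the non-backtracking walks of length $k$ from $v$ to $v'$ in
$G^*$, and let $P=A_1/d$. The identities $A_1^2=A_2+dI$ and
$A_1A_k=A_{k+1}+DA_{k-1}$ for $k\ge2$ imply, for $0<z<1/D$,
\[
 \sum_kz^kA_k=\frac{1-z^2}{1+Dz^2}\sum_j\vartheta^jP^j,\qquad
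 \vartheta=\frac{dz}{1+Dz^2}=1-\frac{(1-z)(1-Dz)}{1+Dz^2}.
\]
For $z=e^{-\varepsilon}/D$ we have $\vartheta\le1-\varepsilon/6$. If $v'$ is at
distance $r$ from $v$, then Fact~\ref{fact:cv} and the inequality
$\varepsilon j/12+r^2/(2j)\ge r\sqrt{\varepsilon/6}$ give
\[
 z^kA_k(v,v')\le2\sum_{j\ge1}e^{-\varepsilon j/6-r^2/(2j)}
 \le\frac{24}\varepsilon\,e^{-r\sqrt{\varepsilon/6}}.
\]
Summing over the at most $N$ endpoints in the ball proves the second bound.
\end{proof}

\subsection{Narrow balls at arbitrary fugacity}

\begin{proof}[Proof of Lemma~\ref{lem:narrow}]
We use the exchange argument of van den Berg and Steif~\cite{BS94}. Draw
$I\sim\mu_{G[U]}$ and $I'\sim\mu_{G[U']}$ independently. For $1\le j\le r$, let $S_j$
be the set of vertices at distance $j$ from $v$. If some $S_j$ is disjoint from
$I\cup I'$, take the largest such $j$ and exchange $I$ and $I'$ inside $B(v,j-1)$.
This involution preserves $I\cup I'$ and the probability of the pair, and it exchanges
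the two states of $v$. Hence $|p_U(v)-p_{U'}(v)|$ is at most the probability that
every $S_j$ meets $I\cup I'$.

At least $r/2$ of the spheres have at most $2N/r$ vertices. Given both configurations
outside such a sphere, it is disjoint from $I\cup I'$ with probability at least
$(1+\lambda)^{-4N/r}$. Examining these spheres one at a time proves the lemma.
\end{proof}

\section{Mean weights of the ring}\label{sec:mean}

\subsection{The transfer matrix}

The \emph{state} of a label $x$ is the pair $a=(a_+,a_-)\in\{0,1\}^2$ of occupations
of $x^+$ and $x^-$. States $a$ and $b$ are \emph{compatible} if $a_+b_-=a_-b_+=0$. A
configuration is an independent set exactly when all matched labels have compatible
states. The \emph{type} of a layer is the empirical distribution $\alpha$ of its
states. There are at most $(w+1)^3$ types. Put
\[
 \alpha_\pm=\alpha(a_\pm=1),\qquad |\alpha|=\alpha_++\alpha_-,\qquad
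 u(\alpha)=\alpha_+-\alpha_-.
\]
Thus $u_i=u(\alpha_i)$, where $\alpha_i$ is the type of layer $i$.

We use three counts.
\begin{itemize}
\item $\mathsf M(\alpha)$ counts sequences of $w$ states of type $\alpha$.
\item $\mathsf K(\alpha)$ counts sequences of $w/2$ compatible ordered pairs whose $w$
entries have type $\alpha$.
\item $\mathsf K(\alpha,\beta)$ counts sequences of $w$ compatible ordered pairs whose
first entries have type $\alpha$ and whose second entries have type $\beta$.
\end{itemize}
A uniform matching can be generated by listing the labels in random order. For a fixed
configuration, a matching inside a layer is therefore compatible with probability
$\mathsf K(\alpha)/\mathsf M(\alpha)$. A matching between layers is compatible with
probability $\mathsf K(\alpha,\beta)/(\mathsf M(\alpha)\mathsf M(\beta))$. Define the
symmetric matrix
\[
 T(\alpha,\beta)=\sqrt{\mathsf W(\alpha)\mathsf W(\beta)}\,
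 \frac{\mathsf K(\alpha,\beta)}{\mathsf M(\alpha)\mathsf M(\beta)},\qquad
 \mathsf W(\alpha)=\mathsf M(\alpha)\,\lambda^{w|\alpha|}
 \Bigl(\frac{\mathsf K(\alpha)}{\mathsf M(\alpha)}\Bigr)^{d-2}.
\]
The matchings are independent, so the \emph{profile}
$\boldsymbol\alpha=(\alpha_i)_{i\in\Z_m}$ has the annealed law
\begin{equation}\label{eq:ringlaw}
 \Pp_m(\boldsymbol\alpha)=\frac1{\tr T^m}\prod_{i\in\Z_m}T(\alpha_i,\alpha_{i+1}).
\end{equation}

For arbitrary distributions $\alpha,\beta$ on states, let $S(\alpha,\beta)$ be the
largest entropy of a coupling supported on compatible pairs, or $-\infty$ if there is
no such coupling. Put
\begin{align}
 E_t(\alpha,\beta)&=d\,S(\alpha,\beta)-D\,\Ent(\alpha)-D\,\Ent(\beta)
   +(|\alpha|+|\beta|)\log\lambda,\notag\\
 \Psi_t(\alpha,\beta)&=\frac1dE_t(\alpha,\beta)
   +\frac{d-2}{4d}\bigl(E_t(\alpha,\alpha)+E_t(\beta,\beta)\bigr).\label{eq:Psi}
\end{align}
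These functions are symmetric and upper semicontinuous. Let $\alpha_c$ be the law of
two independent bits of mean $1/d$.

\begin{lemma}[Maximizers]\label{lem:max}
Whenever $E_t(\alpha,\beta)$ is finite,
\begin{equation}\label{eq:tensor}
 E_t(\alpha,\beta)\le F_t(\alpha_+,\beta_-)+F_t^*.
\end{equation}
Moreover, $\max E_t=2F_t^*$ and $\max\Psi_t=F_t^*$. The only maximizer of $\Psi_0$ is
$(\alpha_c,\alpha_c)$. For $t>0$, every maximizer of $\Psi_t$ has
$u(\alpha)=u(\beta)\ne0$.
\end{lemma}

\begin{lemma}[Transfer-matrix estimates]\label{lem:T}
Uniformly for $t$ in a bounded interval, for all even $m\ge4$ and $w\ge2$ and all
types $\alpha,\beta$,
\begin{equation}\label{eq:pair}
 \Pp_m(\alpha_0=\alpha,\,\alpha_1=\beta)\le w^Ce^{-w(F_t^*-\Psi_t(\alpha,\beta))}.
\end{equation}
For even $L$ with $4\le L\le m$,
\begin{equation}\label{eq:longshort}
 \Pp_m(\alpha_0=\alpha)\le(w+1)^3\,\Pp_L(\alpha_0=\alpha).
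\end{equation}
In a fixed neighborhood of $(\alpha_c,\alpha_c)$, the function $\Psi_t$ is analytic and
\begin{equation}\label{eq:local}
 T(\alpha,\beta)=w^{-3/2}h(\alpha,\beta)\,e^{w\Psi_t(\alpha,\beta)}
 \bigl(1+O(w^{-1/2})\bigr),
\end{equation}
where $h>0$ is analytic and does not depend on $w$ or $t$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
By Lemma~\ref{lem:max}, the compact set $\{u(\alpha)u(\beta)\le0\}$ contains no
maximizer of $\Psi_t$. Hence $\Psi_t\le F_t^*-c$ on this set, and~\eqref{eq:pair} gives
$\Pp_m(u_iu_{i+1}\le0)\le w^Ce^{-cw}$ for each $i$. If none of these events occurs, all
the imbalances are nonzero and have one sign.
\end{proof}

\subsection{Entropy and coefficient estimates}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
Let $(a,b)$ be an optimal coupling for $S(\alpha,\beta)$, and put $\xi=(a_+,b_-)$. The
chain rule gives $\Ent(a,b)=\Ent(\xi)+\Ent(a_-,b_+\mid\xi)$. Conditioning reduces
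entropy, so
\[
 \Ent(a)\ge\Ent(a_+)+\Ent(a_-\mid\xi),\qquad
 \Ent(b)\ge\Ent(b_-)+\Ent(b_+\mid\xi).
\]
The law of two bits that are never both $1$ is determined by their means. Therefore
\begin{equation}\label{eq:chain}
 E_t(\alpha,\beta)\le F_t(\alpha_+,\beta_-)
 +\E\,F_t\bigl(\E[a_-\mid\xi],\E[b_+\mid\xi]\bigr).
\end{equation}
This proves~\eqref{eq:tensor}, and hence $E_t\le2F_t^*$ and $\Psi_t\le F_t^*$.

For equality, let $(p,q)$ maximize $F_t$. Let $(a_+,b_-)$ and $(b_+,a_-)$ be
independent pairs, each with means $(p,q)$ and never equal to $(1,1)$. The resulting
coupling $Y^*$ is symmetric, and its marginal $\alpha^*$ is a product law. Thus
$E_t(\alpha^*,\alpha^*)=2F_t^*$, with $Y^*$ optimal, and
$\Psi_t(\alpha^*,\alpha^*)=F_t^*$.

At a maximizer of $\Psi_t$, all three values of $E_t$ in~\eqref{eq:Psi} equal $2F_t^*$.
If $t=0$, apply~\eqref{eq:chain} to $(\alpha,\alpha)$. Fact~\ref{fact:F} forces
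$\alpha_+=1/d$ and $\E[a_-\mid\xi]=1/d$ almost surely, so $\alpha=\alpha_c$. Likewise
$\beta=\alpha_c$. If $t>0$, then each of $(\alpha_+,\alpha_-)$, $(\beta_+,\beta_-)$, and
$(\alpha_+,\beta_-)$ equals $(p^+,p^-)$ or $(p^-,p^+)$. The three pairs must then
coincide, which gives $u(\alpha)=u(\beta)\ne0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:T}]
Group sequences of pairs by their empirical law. This gives
$\mathsf K(\alpha,\beta)\le w^Ce^{wS(\alpha,\beta)}$. It also gives
$\mathsf K(\alpha)\le w^Ce^{wS(\alpha,\alpha)/2}$, because symmetrizing a law on pairs
does not decrease its entropy. Since
$w^{-C}e^{w\Ent(\alpha)}\le\mathsf M(\alpha)\le e^{w\Ent(\alpha)}$, the exponential rate
obtained for $T(\alpha,\beta)$ is
\[
 S(\alpha,\beta)+\frac{d-2}4\bigl(S(\alpha,\alpha)+S(\beta,\beta)\bigr)
 -\frac D2\bigl(\Ent(\alpha)+\Ent(\beta)\bigr)+\frac{|\alpha|+|\beta|}2\log\lambda.
\]
This equals $\Psi_t(\alpha,\beta)$, so $T(\alpha,\beta)\le w^Ce^{w\Psi_t(\alpha,\beta)}$.

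Let $\Lambda$ be the operator norm of $T$. Round $Y^*$ to a law $Y$ on compatible pairs
with entries in $(2/w)\Z$, changing each entry by $O(1/w)$. Its symmetrization
$\overline Y$ has entries in $w^{-1}\Z$, and the marginal $\alpha$ of $\overline Y$ is a
type. Count only sequences of empirical law $Y$ in $\mathsf K(\alpha)$, and only those of
empirical law $\overline Y$ in $\mathsf K(\alpha,\alpha)$. Rounding changes each entropy
by $O(w^{-1}\log w)$, so $\Lambda\ge T(\alpha,\alpha)\ge w^{-C}e^{wF_t^*}$.

As $m$ is even, $\tr T^m\ge\Lambda^m$. The left side of~\eqref{eq:pair} equals
$T(\alpha,\beta)T^{m-1}(\beta,\alpha)/\tr T^m$, which is at most
$T(\alpha,\beta)/\Lambda$. This proves~\eqref{eq:pair}. The spectral theorem gives
$T^m(\alpha,\alpha)\le\Lambda^{m-L}T^L(\alpha,\alpha)$ and $\tr T^L\le(w+1)^3\Lambda^L$.
These prove~\eqref{eq:longshort}.

For~\eqref{eq:local}, let $P(x,y)=\sum x_ay_b$, summed over compatible pairs, with
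$x_{00}=y_{00}=1$. Then $\mathsf K(\alpha,\beta)$ is a coefficient of $P(x,y)^w$, in six
variables, and $\mathsf K(\alpha)$ is a coefficient of $P(x,x)^{w/2}$, in three. The
state $00$ is compatible with every state, so both polynomials satisfy the hypothesis of
Fact~\ref{fact:llt}. At $t=0$ the coupling $Y^*$ charges every compatible pair. The
exponent vectors for $\alpha=\beta=\alpha_c$ thus lie in the interiors of the two Newton
polytopes. Near these points Fact~\ref{fact:llt} applies, and counting by empirical laws
identifies its rates as $S(\alpha,\beta)$ and $S(\alpha,\alpha)$. With Stirling's formula
for $\mathsf M$, the powers of $w$ cancel in each compatibility probability. Only the
factor $w^{-3/2}$ from $\sqrt{\mathsf M(\alpha)\mathsf M(\beta)}$ remains. The fugacity
enters as an exact monomial, so $h$ and the error do not depend on $t$.
\end{proof}

\section{The ring near criticality}\label{sec:near}

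We compare a short ring with a Gaussian ring that carries a potential. The comparison
may lose a factor $e^{O(1/L)}$ in each of the $L$ layers, so Lipschitz estimates for the
Gaussian part will suffice.

\subsection{A normal form for the rate}

Describe $\alpha$ by $u=u(\alpha)$ and $\theta=(\alpha(10)+\alpha(01),\,\alpha(11))$.
The law $\alpha_c$ has coordinates $(0,\theta_c)$. Exchanging the signs $+$ and $-$
negates $u$, fixes $\theta$, and preserves $E_t$. On the diagonal,
$2\Psi_t(\alpha,\alpha)=E_t(\alpha,\alpha)$ is the rate function of a single symmetric
double cover, written $\psi_t(u,2\theta)$ in~\cite{JLY26}.

\begin{fact}[{\cite[Lemma~7.8 and the proof of Proposition~7.9]{JLY26}}]\label{fact:quartic}
The Hessian of $\Psi_0(\alpha,\alpha)$ in $\theta$ is negative definite at $\alpha_c$.
For small $t$ and $u$, the function $\theta\mapsto\Psi_t(\alpha,\alpha)$ has a unique
local maximizer $\theta_t(u)$ near $\theta_c$, which is analytic in $(t,u)$ and even in
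$u$. The maximum value $\Phi_t(u)$ satisfies
\[
 \Phi_t(u)-\Phi_t(0)=\frac{d(d-2)}{8(d-1)}\,tu^2-\frac{d^4(d-2)}{384(d-1)^2}\,u^4
 +O(t^2u^2+u^6).
\]
\end{fact}

From now on we use the coordinates $(u,s)$, where $s=\theta-\theta_t(u)$. Put
$\|\alpha\|=\max\{|u|,\|s\|_\infty\}$, and put $\|\alpha\|=\infty$ where $s$ is not
defined. For a pair $(\alpha,\alpha')$, write
\[
 \bar u=(u+u')/2,\qquad z=(u'-u,\,s,\,s')\in\mathbb R^5.
\]
For a small constant $\rho>0$, define the nonnegative potential
$J_t(u)=\max_{[-\rho,\rho]}\Phi_t-\Phi_t(u)$ on $[-\rho,\rho]$.

\begin{lemma}[Normal form]\label{lem:normal}
There are constants $C_0,\rho,t_0>0$ with $C_0\rho\le1/2$ and $t_0\le\rho$, and a
positive definite quadratic form $Q(z)=q_0(u'-u)^2+Q_1(s,s')$, such that the following
hold for $|t|\le t_0$.
\begin{enumerate}
\item[(i)] If $|t|\le\eta\le\rho$ and $\|\alpha\|,\|\alpha'\|\le\eta$,
then~\eqref{eq:local} applies and
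\[
 |\Psi_t(\alpha,\alpha')-\Phi_t(\bar u)+Q(z)|\le C_0\eta\,Q(z).
\]
\item[(ii)] If $\|\alpha\|>\rho$ or $\|\alpha'\|>\rho$, then
$\Psi_t(\alpha,\alpha')\le F_t^*-c$.
\item[(iii)] $J_t(u)\le C(t^2+u^4)$. For $t>0$ there is $u_*\asymp\sqrt t$ with
$J_t(u)\asymp(u^2-u_*^2)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Regard $\Psi_t$ as an analytic function of $(t,\bar u,\Delta,s,s')$, where
$\Delta=u'-u$. At $z=0$ it equals $\Phi_t(\bar u)$. It is invariant under
$(\Delta,s,s')\mapsto(-\Delta,s',s)$. At $z=0$ its derivative in $\Delta$ therefore
vanishes, and its gradients in $s$ and $s'$ are equal. Their sum is zero by the definition
of $\theta_t$, so the whole gradient in $z$ vanishes there.

Let $-Q(z)$ be the quadratic Taylor term at $t=\bar u=0$. The exchange of signs shows that
$Q$ has no term that mixes $\Delta$ with $(s,s')$. Since $\theta_0'(0)=0$ and
$(\alpha_c,\alpha_c)$ is a critical point, $-Q$ is the quadratic term of $\Psi_0$ in the
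linear coordinates, restricted to $u+u'=0$.

We show that $Q$ is positive definite. Each of the three terms in~\eqref{eq:Psi} is
maximal at $(\alpha_c,\alpha_c)$, so each has a negative semidefinite Hessian. Thus
$Q\ge0$, and $Q(z)=0$ forces all three Hessians to vanish in the direction $z$. The
Hessian of $E_0(\alpha,\alpha)$ has no mixed $(u,\theta)$ term, by evenness, and is
negative definite in $\theta$. Hence $s=s'=0$. On the remaining line,
$\theta=\theta'=\theta_c$ and $u'=-u$, so $\alpha_+=\alpha'_-=1/d+u/2$. The
bound~\eqref{eq:tensor} is an equality at $u=0$, and
\[
 \frac{\mathrm d^2}{\mathrm dp^2}F_0(p,p)=-\frac2p+\frac{2D}{1-p}-\frac{4d}{1-2p}
 =-\frac{4d^2}{d-2}\qquad\text{at }p=\frac1d.
\]
So $E_0(\alpha,\alpha')$ has a strictly negative second derivative along this line, and
$\Delta=0$.

The Hessian in $z$ changes by $O(\eta)$ in the stated range. Taylor's theorem now gives
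an error $O(\eta\|z\|^2)$, which is at most $C_0\eta\,Q(z)$. Decrease $\rho$ until
$C_0\rho\le1/2$.

(ii) Fix $\rho$, and then take $t_0$ small. The set $\{\|\alpha\|\le\rho\}$ contains a
neighborhood of $\alpha_c$ that does not depend on $t$. By Lemma~\ref{lem:max} and
compactness, $\Psi_0\le F_0^*-2c$ when either argument lies outside this neighborhood.
Changing the fugacity moves both $\Psi_t$ and $F_t^*$ by $O(|t|)$.

(iii) By evenness, $\Phi_t(u)=\varphi_t(u^2)$ with $\varphi_t$ analytic.
Fact~\ref{fact:quartic} gives $-C\le\varphi_t''\le-c$ on $[0,\rho^2]$ for small $\rho$ and
$t_0$. It also shows that $\varphi_t'(0)$ has the sign of $t$ and size $\asymp|t|$. For
$t\le0$ the maximum is at $0$, so $J_t(u)\le C(|t|u^2+u^4)$. For $t>0$ it is at an interior
point $u_*^2\asymp t$, so $J_t(u)\asymp(u^2-u_*^2)^2$. Both bounds are $O(t^2+u^4)$.
\end{proof}

\subsection{Comparison with a Gaussian ring}

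In this subsection we assume
\begin{equation}\label{eq:range}
 L\ge L_0\text{ is even},\qquad w=xL^3\text{ for an integer }x\ge1,\qquad |t|\le L^{-2},
\end{equation}
where $L_0$ is a large constant. The scale of the fluctuations around the ring is
\[
 \sigma=\sqrt{L/w}=x^{-1/2}/L.
\]

For a type, $u$ lies in $w^{-1}\Z$. Given $u$, the vector $s$ lies in a translate of the
lattice $(2/w)\Z\times(1/w)\Z$, because $w(\alpha(10)+\alpha(01))$ has the parity of $wu$.
For $|u|>\rho$, choose the translate arbitrarily. Let $\mathcal L\subset\mathbb R^3$ be the
resulting set of points $(u,s)$. Its points in $[-\rho,\rho]^3$ are exactly the types with
$\|\alpha\|\le\rho$.

For a profile in $\mathcal L^{\Z_L}$, let $\bar u_i$ and $z_i$ be the coordinates of the
pair of layers $(i,i+1)$, and define
\[
 \osc=\max_i\max\{|u_i-u_0|,\|s_i\|_\infty\}.
\]
For $\gamma\in[1/2,3/2]$ and $u\in w^{-1}\Z$, give the profiles with $u_0=u$ the weights
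$\exp\{-\gamma w\sum_iQ(z_i)\}$. Let $Z_{\gamma,u}$ be their sum, and let
$\Gamma_{\gamma,u}$ be the normalized law.

\begin{lemma}[The Gaussian ring]\label{lem:gauss}
There is $\mathcal Z=\mathcal Z(L,w)$ such that, uniformly in $\gamma$, $u$, and $y>0$,
\[
 Z_{\gamma,u}\asymp\gamma^{-(3L-1)/2}\mathcal Z,\qquad
 \Gamma_{\gamma,u}(\osc>y)\le Ce^{-cy^2/\sigma^2}.
\]
\end{lemma}

\begin{proof}
The form $\gamma w\sum_iQ(z_i)$ is positive definite in the $3L-1$ real variables
$(u_i-u_0)_{i\ne0}$ and $(s_i)_i$, and its diagonal entries are $O(w)$. Let $\ell$ be any
linear function of these variables. In the sum of $\exp\{\ell-\gamma w\sum_iQ(z_i)\}$,
replace summation by integration one variable at a time, beginning with the coordinates of
the $s_i$.

At each step the summand $f$, as a function of the current variable, is a multiple of a
Gaussian density. Its variance is at least $c/w$, because Schur complements do not increase
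diagonal entries. For a unimodal $f$ and any translate of a lattice of mesh $\mathsf h\le2/w$,
\[
 \Bigl|\mathsf h\sum f-\int f\Bigr|\le\mathsf h\max f\le Cw^{-1/2}\int f.
\]
So the full sum equals the full integral, divided by the product of the meshes, up to a
factor $e^{O(L/\sqrt w)}\asymp1$. Taking $\ell=0$ proves the first claim.

For general $\ell$ we obtain $\E_{\Gamma_{\gamma,u}}e^\ell\le Ce^{\Var(\ell)/2}$, where the
variance refers to the continuous centered Gaussian law. Under that law $(u_i-u_0)_i$ is a
random-walk bridge, so $\Var(u_j-u_k)\le C|j-k|/w$. Each coordinate of $s_i$ has variance at
most $C/w$. Chernoff's bound gives
\[
 \Gamma_{\gamma,u}(|u_j-u_k|>y)\le Ce^{-cwy^2/|j-k|},\qquad
 \Gamma_{\gamma,u}(\|s_i\|_\infty>y)\le Ce^{-cwy^2}.
\]

Put $\zeta=y/\sigma$. We may assume $\zeta\ge1$. Each interval $[0,j]$ with $j<L$ is a union
of dyadic intervals of distinct lengths $2^k\le L$, and $\sum_k(2^k/L)^{1/4}<7$. If
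$|u_j-u_0|>y$, the increment over one of these intervals must therefore exceed
$(y/7)(2^k/L)^{1/4}$. A union bound gives
\[
 \Gamma_{\gamma,u}(\osc>y)\le C\sum_{2^k\le L}\frac L{2^k}\,e^{-c\zeta^2\sqrt{L/2^k}}
 +CLe^{-cL\zeta^2}\le Ce^{-c\zeta^2}.\qedhere
\]
\end{proof}

Let $\cB_\eta$ be the set of profiles with $\|\alpha_i\|\le\eta$ for all $i$. By
Lemma~\ref{lem:normal}(ii) and~\eqref{eq:pair},
\begin{equation}\label{eq:outside}
 \Pp_L(\cB_\rho^{\,\mathrm c})\le w^Ce^{-cw}.
\end{equation}
On $\cB_\rho$ define $\cJ=w\sum_iJ_t(\bar u_i)\ge0$.

\begin{lemma}[Comparison]\label{lem:compare}
There is $\cN=\cN(L,w,t)>0$ such that, for $1/L\le\eta\le\rho$ and
$\boldsymbol\alpha\in\cB_\eta$,
\begin{equation}\label{eq:compare}
 e^{-CL\eta-\cJ}\,\Gamma_{1+C_0\eta,\,u_0}(\boldsymbol\alpha)
 \le\cN\,\Pp_L(\boldsymbol\alpha)
 \le e^{CL\eta-\cJ}\,\Gamma_{1-C_0\eta,\,u_0}(\boldsymbol\alpha).
\end{equation}
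Moreover, for every $y\ge\sigma$,
\begin{equation}\label{eq:tail}
 \cN\,\Pp_L\bigl(\cB_\rho,\ |u_0|\le\osc,\ \osc>y\bigr)\le Cw\sigma\,e^{-cy^2/\sigma^2}.
\end{equation}
\end{lemma}

\begin{proof}
Set
\[
 \tau=w^{-3/2}h(\alpha_c,\alpha_c)\exp\Bigl\{w\max_{[-\rho,\rho]}\Phi_t\Bigr\},\qquad
 \cN=\frac{\tr T^L}{\tau^L\mathcal Z}.
\]
By~\eqref{eq:range}, both $|t|$ and $w^{-1/2}$ are at most $\eta$. Every layer is thus within
$O(\eta)$ of $\alpha_c$. From~\eqref{eq:local} and Lemma~\ref{lem:normal}(i) we get
\[
 \bigl|\log\bigl(T(\alpha_i,\alpha_{i+1})/\tau\bigr)+wJ_t(\bar u_i)+wQ(z_i)\bigr|
 \le C_0\eta\,wQ(z_i)+C\eta.
\]
Sum over $i$ and use~\eqref{eq:ringlaw}. Lemma~\ref{lem:gauss} and $L\eta\ge1$ give
$Z_{1\pm C_0\eta,u_0}=e^{O(L\eta)}\mathcal Z$. This proves~\eqref{eq:compare}.

For~\eqref{eq:tail}, consider the profiles with $2^{k-1}y<\osc\le2^ky$, where $k\ge1$, and
put $\zeta_k=2^ky/\sigma$. Since $|u_0|\le\osc$, they lie in $\cB_\eta$ for
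\[
 \eta=\min\bigl\{\rho,\ \max\{1/L,\,2^{k+1}y\}\bigr\}.
\]
As $L\sigma\le1$, we have $L\eta\le2\zeta_k$. There are at most $3w\sigma\zeta_k$ possible
values of $u_0$. By~\eqref{eq:compare} and Lemma~\ref{lem:gauss}, these profiles contribute
at most $Cw\sigma\zeta_k\exp\{C\zeta_k-c\zeta_k^2\}$. Summing over $k$
proves~\eqref{eq:tail}.
\end{proof}

\subsection{Agreement of signs}

Both remaining proofs bound $\cN$ from below by applying~\eqref{eq:compare} to a favorable
set of profiles. They then bound the weight of the unfavorable profiles from above. The
constants $c,C$ do not depend on $x$.

\begin{proof}[Proof of Proposition~\ref{prop:window}]
Assume~\eqref{eq:range} with $x\ge16$ and $|t|\le x^{-1/2}L^{-2}$. Put
$a=x^{1/4}\sigma=x^{-1/4}/L$. The profiles with $|u_0|\le a$ and $\osc\le a$ lie in
$\cB_{1/L}$. On them, Lemma~\ref{lem:normal}(iii) gives $\cJ\le CwL(t^2+a^4)\le C$. For
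large $x$, Lemma~\ref{lem:gauss} gives $\Gamma_{\gamma,u}(\osc\le a)\ge1/2$. There are at
least $wa$ admissible values of $u_0$, so~\eqref{eq:compare} yields
\[
 \cN\ge cwa.
\]

If $u_0u_{L/2}\le0$, then $|u_0|\le|u_{L/2}-u_0|\le\osc$. Such profiles with
$\osc\le\sigma$ lie in $\cB_{1/L}$ and have at most $3w\sigma$ values of $u_0$.
By~\eqref{eq:compare}, they contribute at most $Cw\sigma$ to $\cN\Pp_L$.
By~\eqref{eq:tail} with $y=\sigma$, the other such profiles in $\cB_\rho$ also contribute
at most $Cw\sigma$. Together with~\eqref{eq:outside}, this gives
\[
 \Pp_L(u_0u_{L/2}\le0)\le C\frac\sigma a+w^Ce^{-cw}=Cx^{-1/4}+w^Ce^{-cw}.
\]
Choose $x=x_0$ so that the first term is at most $1/20$. Then choose $L_1\ge L_0$ so that
the second term is at most $1/20$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:above}]
For small $t_1$, the conditions~\eqref{eq:range} hold and $u_*\asymp1/L$. Put $y=u_*/4$.
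Then $y/\sigma\asymp\sqrt x$, so $y\ge\sigma$ if $x_1$ is large. Each value of $\eta$ used
below is $O(1/L)$, and hence at most $\rho$ for small $t_1$.

\emph{Small imbalance on the short ring.}
Choose a constant $K\ge1$ with $\Gamma_{\gamma,u}(\osc\le K\sigma)\ge1/2$. The profiles with
$|u_0-u_*|\le K\sigma$ and $\osc\le K\sigma$ lie in $\cB_\eta$ for some $\eta=O(1/L)$. On
them,
\[
 \cJ\le Cw\sum_i(\bar u_i-u_*)^2(\bar u_i+u_*)^2\le CwL\cdot\sigma^2L^{-2}=C.
\]
Hence~\eqref{eq:compare} gives $\cN\ge cw\sigma$.

Now consider the profiles in $\cB_\rho$ with $|u_0|\le y$. If $\osc\le y$, then
$|\bar u_i|\le u_*/2$ for all $i$, so $\cJ\ge cwLu_*^4\ge cx$. By~\eqref{eq:compare}, these
profiles contribute at most $Cwy\,e^{-cx}\le Cw\sigma\sqrt x\,e^{-cx}$ to $\cN\Pp_L$. If
$\osc>y$, then~\eqref{eq:tail} bounds their contribution by $Cw\sigma e^{-cx}$. Dividing by
$\cN$ and adding~\eqref{eq:outside}, we obtain
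\[
 \Pp_L(|u_0|\le y)\le w^Ce^{-cx}.
\]

\emph{The long ring.}
By~\eqref{eq:longshort} and rotation invariance, $\Pp_m(|u_i|\le y)\le w^Ce^{-cx}$ for every
$i$. Next suppose that $|u(\alpha)-u(\alpha')|\ge y$. If $\|\alpha\|,\|\alpha'\|\le\rho$,
then Lemma~\ref{lem:normal}(i) and $\Phi_t\le F_t^*$ give
\[
 F_t^*-\Psi_t(\alpha,\alpha')\ge Q(z)/2\ge cy^2.
\]
Otherwise Lemma~\ref{lem:normal}(ii) gives the lower bound $cy^2$ as well. Since
$wy^2\ge cx$, the estimate~\eqref{eq:pair} yields $\Pp_m(|u_{i+1}-u_i|\ge y)\le w^Ce^{-cx}$.

Outside an event of probability $mw^Ce^{-cx}$, we thus have $|u_i|>y$ and
$|u_{i+1}-u_i|<y$ for all $i$. All the imbalances are then nonzero and have the same sign.
\end{proof}

\section{Further questions}

\paragraph{The logarithmic factors.}
At criticality our bounds differ by a factor $O(\log^3n)$. Two of these logarithms come from
the network decomposition, and one comes from the accuracy of the marginals. Is
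$\Rnd_d(n,\lc(d))=\Theta(n^{1/4})$?

\paragraph{Short messages.}
Our samplers collect entire neighborhoods. Can the critical model be sampled in
$\widetilde O(n^{1/4})$ rounds when each message has $O(\log n)$ bits?

\paragraph{Other spin systems.}
Lemma~\ref{lem:average} uses only a symmetry between two phases and a first-moment estimate.
Does the exponent $1/4$ hold for every two-spin system at its uniqueness threshold? Which
exponents can occur for systems with more than two spins?

\begin{thebibliography}{GG\v{S}VY14}

\bibitem[AC08]{AC08} D.~Achlioptas and A.~Coja-Oghlan. Algorithmic barriers from phase transitions. In \emph{FOCS}, 2008.

\bibitem[BGJ+26]{BGJ26} F.~Bencs, L.~A. Goldberg, M.~Jenssen, M.~Jerrum, G.~Pete, G.~Regts, and Y.~Yin. On the self-intersection time of non-backtracking random walks. arXiv:2608.09729, 2026.

\bibitem[Br\'e82]{Bre82} E.~Br\'ezin. An investigation of finite size scaling. \emph{J. Physique}, 43, 1982.

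\bibitem[BS94]{BS94} J.~van den Berg and J.~E. Steif. Percolation and the hard-core lattice gas model. \emph{Stochastic Process. Appl.}, 49, 1994.

\bibitem[BZ85]{BZ85} E.~Br\'ezin and J.~Zinn-Justin. Finite size effects in phase transitions. \emph{Nuclear Phys. B}, 257, 1985.

\bibitem[Car85]{Car85} T.~K. Carne. A transmutation formula for Markov chains. \emph{Bull. Sci. Math.}, 109, 1985.

\bibitem[CCYZ25]{CCYZ25} X.~Chen, Z.~Chen, Y.~Yin, and X.~Zhang. Rapid mixing at the uniqueness threshold. In \emph{STOC}, 2025.

\bibitem[CH58]{CH58} J.~W. Cahn and J.~E. Hilliard. Free energy of a nonuniform system. I. Interfacial free energy. \emph{J. Chem. Phys.}, 28, 1958.

\bibitem[DFJ02]{DFJ02} M.~Dyer, A.~Frieze, and M.~Jerrum. On counting independent sets in sparse graphs. \emph{SIAM J. Comput.}, 31, 2002.

\bibitem[Doz26]{Doz26} B.~Dozier. The birthday paradox for non-backtracking walks on regular graphs. arXiv:2608.26321, 2026.

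\bibitem[FG18]{FG18} M.~Fischer and M.~Ghaffari. A simple parallel and distributed sampling technique: local Glauber dynamics. In \emph{DISC}, 2018.

\bibitem[FHY21]{FHY21} W.~Feng, T.~P. Hayes, and Y.~Yin. Distributed Metropolis sampler with optimal parallelism. In \emph{SODA}, 2021.

\bibitem[FSY20]{FSY20} W.~Feng, Y.~Sun, and Y.~Yin. What can be sampled locally? \emph{Distributed Comput.}, 33, 2020. arXiv:1702.00142.

\bibitem[FY18]{FY18} W.~Feng and Y.~Yin. On local distributed sampling and counting. In \emph{PODC}, 2018. arXiv:1802.06686.

\bibitem[GG\v{S}VY14]{GGSVY14} A.~Galanis, Q.~Ge, D.~\v{S}tefankovi\v{c}, E.~Vigoda, and L.~Yang. Improved inapproximability results for counting independent sets in the hard-core model. \emph{Random Structures Algorithms}, 45, 2014. arXiv:1105.5131.

\bibitem[GKM17]{GKM17} M.~Ghaffari, F.~Kuhn, and Y.~Maus. On the complexity of local distributed graph problems. In \emph{STOC}, 2017.

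\bibitem[G\v{S}V15]{GSV15} A.~Galanis, D.~\v{S}tefankovi\v{c}, and E.~Vigoda. Inapproximability for antiferromagnetic spin systems in the tree nonuniqueness region. \emph{J. ACM}, 62, 2015.

\bibitem[JLY26]{JLY26} Z.~Ju, J.~Liu, and Y.~Yin. Fine-grained complexity across the computational phase transition. arXiv:2611.02702, 2026.

\bibitem[LLY13]{LLY13} L.~Li, P.~Lu, and Y.~Yin. Correlation decay up to uniqueness in spin systems. In \emph{SODA}, 2013.

\bibitem[LS93]{LS93} N.~Linial and M.~Saks. Low diameter graph decompositions. \emph{Combinatorica}, 13, 1993.

\bibitem[MWW09]{MWW09} E.~Mossel, D.~Weitz, and N.~Wormald. On the hardness of sampling independent sets beyond the tree threshold. \emph{Probab. Theory Related Fields}, 143, 2009.

\bibitem[Pei26]{Pei26} Y.~R. Pei. Critical and near-critical influence bounds for ferromagnetic Ising models. arXiv:2609.20866, 2026.

\bibitem[Sly10]{Sly10} A.~Sly. Computational transition at the uniqueness threshold. In \emph{FOCS}, 2010.

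\bibitem[Sob25]{Sob25} J.~Z. Sobel. Congested clique counting for local Gibbs distributions. arXiv:2508.13083, 2025.

\bibitem[SS14]{SS14} A.~Sly and N.~Sun. Counting in two-spin models on $d$-regular graphs. \emph{Ann. Probab.}, 42, 2014.

\bibitem[SS\v{S}Y17]{SSSY17} A.~Sinclair, P.~Srivastava, D.~\v{S}tefankovi\v{c}, and Y.~Yin. Spatial mixing and the connective constant: optimal bounds. \emph{Probab. Theory Related Fields}, 168, 2017.

\bibitem[SYZ19]{SYZ19} R.~Song, Y.~Yin, and J.~Zhao. Counting hypergraph matchings up to uniqueness threshold. \emph{Inform. and Comput.}, 266, 2019.

\bibitem[Var85]{Var85} N.~Th. Varopoulos. Long range estimates for Markov chains. \emph{Bull. Sci. Math.}, 109, 1985.

\bibitem[Wei06]{Wei06} D.~Weitz. Counting independent sets up to the tree threshold. In \emph{STOC}, 2006.

\end{thebibliography}

\end{document}
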